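\documentclass[leqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\newcommand{\kk}{\Bbbk}
\newcommand{\mm}{\mathfrak m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ques}{Question}
\newtheorem{ThmLetter}{Theorem}
\renewcommand{\theThmLetter}{\Alph{ThmLetter}}
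\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{Quot schemes of points on fold-like curves: components and reducedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the irreducible components of the Quot scheme of points of a vector bundle on a curve with rational $n$-fold singularities, in every rank $r$ and every characteristic. They correspond to the lattice points of an explicit cone, and all are generically smooth. In characteristic zero, we prove that the Quot schemes of all lengths are reduced if and only if $(n-3)(r-1)\le1$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $E$ be a vector bundle of rank $r$ on a reduced curve $C$. The Quot scheme $\Quot^m(E)$ parametrizes the quotients of $E$ of length $m$, and for $E=\cO_C$ it is the Hilbert scheme of points. On an integral curve with planar singularities the Hilbert scheme is irreducible \cite{AIK,BGS}, and Ran \cite{Ran} described its local structure at a node. Few non-planar singularities are understood to the same extent.

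A point of $C$ is a \emph{rational $n$-fold singularity} if its completed local ring is that of the union $X_n$ of the coordinate axes of $\mathbb A^n$ at the origin. The curves with only such singularities are the seminormal ones. For an irreducible complex curve with one such point, R\'ios Ortiz and Sendra Arranz \cite{RS} proved that the Hilbert scheme of $m$ points is reduced and has $\min\{n-1,m\}$ components, and they found the birational type of each. They ask for a description of the Quot scheme \cite[Question 3]{RS}, and leave positive characteristic open. In higher rank, earlier work that we know of concerns motivic invariants \cite{Hua,HJ} and the node, where the scheme of matrices with $AB=BA=0$ is reduced by a theorem of Strickland \cite{Str}.

Our first result extends the main theorem of \cite{RS} to all ranks and characteristics. Call a pair $(t,e)$ of non-negative integers \emph{admissible} if
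\[
(n-1)e\le n(n-2)t\qquad\text{and}\qquad (n-1)t\le n(n-2)e .
\]

\begin{ThmLetter}\label{A}
Let $C$ be an irreducible curve whose only singular point is a rational $n$-fold singularity, and let $E$ be a vector bundle of rank $r$. The irreducible components of $\Quot^m(E)$ are in bijection with the admissible pairs $(t,e)$ such that $t\le r$ and $t+e\le m$. The component of $(t,e)$ is birational to
\begin{equation}\label{eq:bir}
\Quot^{m-t-e}(E|_{C_{\rm sm}})\times\Gr(t,r)\times\Gr\bigl(e,r+(n-1)t\bigr)
\end{equation}
and has dimension $rm-t^2-e^2+(n-1)te$. The scheme $\Quot^m(E)$ is generically smooth.
\end{ThmLetter}

The pair $(0,0)$ gives the smoothable component. For $r=1$ the other pairs are $(1,e)$ with $1\le e\le\min\{n-2,m-1\}$, and we recover \cite[Theorem A]{RS}. For $n\ge3$, the number of components grows until $m=r+\lfloor rn(n-2)/(n-1)\rfloor$ and is constant from then on. Higher rank also produces components that are smaller than the smoothable one: the pair $(n-1,n(n-2))$ gives dimension $rm-1$. Corollary \ref{cor:semi} treats arbitrary seminormal curves.

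In view of generic smoothness and of the rank one case, one might expect these schemes to be always reduced. This is false, and we find the exact range in which it holds.

\begin{ThmLetter}\label{B}
Let $E$ be a vector bundle of rank $r$ on a seminormal curve $C$.
\begin{enumerate}
\item If $C$ has a rational $n$-fold singularity with $(n-3)(r-1)\ge2$, then $\Quot^m(E)$ has embedded components for every $m\ge15$.
\item Suppose that $(n-3)(r-1)\le1$ at every singular point, and that either the characteristic is zero or $r=1$. Then $\Quot^m(E)$ is reduced for every $m$.
\end{enumerate}
\end{ThmLetter}

In particular, the Hilbert scheme is reduced in every characteristic. We do not prove (2) in positive characteristic when $r\ge2$. Letting the rank grow gives a statement about matrices.

\begin{ThmLetter}\label{C}
In characteristic zero, the scheme of $n$-tuples of $m\times m$ matrices with $A_iA_j=0$ for all $i\ne j$ is reduced for every $m$ if and only if $n\le3$.
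\end{ThmLetter}

The proof of Theorem \ref{B} rests on a local model $\cL_{n,r}$, which is a matrix version of the charts of \cite{Ran} and \cite[Section 4]{RS}. We factor its matrices through auxiliary spaces, in the spirit of the node splitting of Kinser and L\H{o}rincz \cite{KL}. For three branches we then bound cohomology on a Grassmannian by a quadratic inequality. The idea of controlling Bott's algorithm by a quadratic form is taken from Sutar \cite{Sut} and L\H{o}rincz and Weyman \cite{LW}.

\subsection*{Structure of the paper}
Section \ref{s:comp} proves Theorem \ref{A}, and Section \ref{s:local} constructs the local model. Section \ref{s:emb} proves Theorem \ref{B}(1). Theorem \ref{B}(2) is proved in Section \ref{s:red} for $r=1$ and for $n\le3$, and in Section \ref{s:42} for $(n,r)=(4,2)$. Section \ref{s:q} lists open questions. The computations with Bott's theorem are in Appendix \ref{s:app}.

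\subsection*{Notations}
We work over an algebraically closed field $\kk$, curves are reduced and quasi-projective, and $n\ge2$. We write $R_n=\kk[x_1,\dots,x_n]/\langle x_ix_j:i\neq j\rangle$, so that $X_n=\Spec R_n$. The maximal ideal of the singular point is $\mm$. The scheme in Theorem \ref{C} is denoted by $Y_{n,m}$; it parametrizes $R_n$-module structures on $\kk^m$. Schur functors are denoted by $S_\lambda$, and $\ell(\lambda)$ is the number of parts of $\lambda$.

\section{Irreducible components of the Quot scheme}\label{s:comp}

We first cover the Quot scheme by irreducible strata, and then decide which strata are dense in a component. We use three standard facts; see \cite{JS} for the relation between Quot schemes and matrices.
\begin{itemize}
\item[(F1)] The completed local ring of $\Quot^m(E)$ at $Q=\bigoplus_xQ_x$ is the completed tensor product of the completed local rings at the $Q_x$. Each factor depends only on the surjection $\widehat E_x\to Q_x$ of $\widehat\cO_{C,x}$-modules.
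\item[(F2)] The tuples $(A_1,\dots,A_n,v_1,\dots,v_r)$ such that the $v_i$ generate the module form an open subscheme of $Y_{n,m}\times\kk^{mr}$. It is a $\GL_m$-torsor over $\Quot^m(R_n^r)$.
\item[(F3)] On a smooth connected curve, $\Quot^m(E)$ is smooth and irreducible of dimension $rm$.
\end{itemize}

\begin{Def}
Let $\cK_{t,e}\subset Y_{n,t+e}$ be the set of tuples for which some $e$-dimensional subspace $S$ satisfies $\im A_j\subset S\subset\ker A_j$ for all $j$. Let $\cK^\circ_{t,e}$ be the open subset where $\sum_{l\ne j}\im A_l=S$ for all $j$.
\end{Def}

The set $\cK_{t,e}$ is closed and irreducible, and $\cK_{t,e}^\circ$ is non-empty exactly when $e\le(n-1)t$. Transposition exchanges $\cK_{t,e}$ and $\cK_{e,t}$.

\begin{Lem}\label{lem:strata}
Let $C$ and $E$ be as in Theorem \ref{A}, with singular point $p$. Then $\Quot^m(E)$ is a disjoint union of irreducible constructible sets $\Sigma_{t,e}$, indexed by
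\[
0\le t\le r,\qquad 0\le e\le(n-1)t,\qquad t+e\le m.
\]
The closure of $\Sigma_{t,e}$ is birational to \eqref{eq:bir}. The quotients whose stalk at $p$ lies in $\cK^\circ_{t,e}$ form a dense open subset of $\Sigma_{t,e}$.
\end{Lem}
\begin{proof}
Let $\pi:\widetilde C\to C$ be the normalization, and let $p_1,\dots,p_n$ be the points over $p$. Let $Q=E/M$. Denote by $U$ the image of $M$ in the fiber $E(p)$, and by $t$ its codimension. Let $E_U\subset\pi^*E$ be the sheaf of sections with values in $U$ at every $p_j$. The $\cO_{\widetilde C}$-module $\widetilde M$ generated by $M$ lies in $E_U$, with some colength $b$. Each map $\widetilde M(p_j)\to U$ is onto.

The ideal $\mm$ is also an ideal of $\cO_{\widetilde C}$, so $\mm M=\mm\widetilde M$. Hence $M$ is determined by $\widetilde M$ and by the subspace $\overline M=M/\mm M$ of
\[
F=\widetilde M(p_1)\times_U\dots\times_U\widetilde M(p_n),\qquad \dim F=r+(n-1)t.
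\]
This subspace surjects onto every $\widetilde M(p_j)$. Such a subspace of codimension $e$ exists if and only if $e\le(n-1)t$. Conversely, every triple $(U,\widetilde M,\overline M)$ with these properties comes from a unique $M$. Comparing colengths in $\pi_*\pi^*E$ gives $m=t+e+b$.

Let $\Sigma_{t,e}$ be the locus with given $t$ and $e$. By (F3), the triples form an irreducible variety: it is open in a Grassmann bundle over an open subset of a relative Quot scheme over $\Gr(r-t,E(p))$. This variety maps bijectively to $\Sigma_{t,e}$.

Consider the dense open subset where $\widetilde M=E_U$ near all the $p_j$. It is birational to \eqref{eq:bir}. There the triple is recovered from $Q$ by taking kernels and images of maps of constant rank, so the map to $\Sigma_{t,e}$ is birational. The colength of $\widetilde M$ in $\pi^*E$ at $p_j$ is $\dim Q_p/\sum_{l\ne j}x_lQ_p$. So this open subset is defined by $\sum_{l\neq j}x_lQ_p=\mm Q_p$ for all $j$. These equalities imply $\mm^2Q_p=0$, and they say precisely that $Q_p\in\cK^\circ_{t,e}$.
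\end{proof}

\begin{Prop}\label{prop:K}
The set $\cK_{t,e}$ is an irreducible component of $Y_{n,t+e}$ if and only if $(t,e)$ is admissible. In that case $Y_{n,t+e}$ is smooth at its general point.
\end{Prop}
\begin{proof}
By transposition we may assume that $t\le e$, and the case $e=0$ is trivial. Admissibility then reduces to $(n-1)e\le n(n-2)t$.

Suppose that $e>(n-1)t$, so that the pair is not admissible. For any tuple in $\cK_{t,e}$ there is a rank one idempotent $N$ with image in $S$ that kills $\sum_{j\ne1}\im A_j$. Replacing $A_1$ by $A_1+\epsilon N$ deforms the tuple out of $\cK_{t,e}$. So $\cK_{t,e}$ is not a component.

Now let $t\le e\le(n-1)t$ and $T=\kk^t$. By (F2) we may work in $\Quot^{t+e}(R_n\otimes T)$. There $\cK_{t,e}^\circ$ corresponds to an open subset of the Grassmannian of subspaces
\[
K\subset(\mm/\mm^2)\otimes T=T^n,\qquad \dim K=\kappa=nt-e,
\]
with $M=K+\mm^2\otimes T$ and $Q=(R_n\otimes T)/M$. Take $K$ general. Then $K$ surjects onto each factor $T$ and generates $M$. Since $t\le e$, each $A_j$ has kernel $S=\mm Q$.

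Let $K_j\subset K$ be the kernel of the $j$-th projection. Any $n$ subspaces of $\kk^\kappa$ of codimension $t$ with zero intersection arise in this way, so the $K_j$ are in general position. Therefore they span $K$ if and only if $n(\kappa-t)\ge\kappa$. This is the inequality $(n-1)e\le n(n-2)t$.

Assume that the $K_j$ span $K$, and let $\theta\in\Hom(M,Q)$ be a tangent vector. For $v\in K_j$ we have $x_jv=0$, so $\theta(v)\in\ker A_j=S$. Thus $\theta(M)\subset S$, and $\Hom(M,Q)=\Hom(K,S)$. This space has the dimension of the Grassmannian. So $\cK_{t,e}$ is a generically smooth component.

Assume that they do not span. Then there are forms $\xi_j\in T^*$ whose pullbacks to $K$ are all equal and non-zero. Define $\psi:M\to R_n$ by sending $\sum_jx_jv_j(x_j)$ to the function equal to $\xi_j(v_j(x_j))$ on the $j$-th axis. Its image is not contained in $\mm$. Fix $0\ne v_0\in T$, and add $\epsilon\psi\otimes v_0$ to the inclusion of $M$. On the $j$-th axis the new map is $x_j+\epsilon v_0\xi_j$, whose determinant is monic in $x_j$. So the cokernels $Q_\epsilon$ form a finite flat family. For $\epsilon\ne0$ we have $\dim Q_\epsilon/\mm Q_\epsilon<t$, and so $Q_\epsilon\notin\cK_{t,e}$. Hence $\cK_{t,e}$ is not a component.
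\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Each component is the closure of a unique $\Sigma_{t,e}$. By Lemma \ref{lem:strata} and (F1)--(F3), this closure is a component exactly when $\cK_{t,e}$ is one, and generic smoothness transfers as well. Admissible pairs satisfy $e\le(n-1)t$. Now apply Proposition \ref{prop:K}. The dimension is read off from \eqref{eq:bir}.
\end{proof}

\begin{Cor}\label{cor:semi}
For any seminormal curve $C$, the scheme $\Quot^m(E)$ is generically smooth. Its components correspond to the choices of an admissible pair $(t_p,e_p)$ with $t_p\le r$ at each singular point $p$, and of an integer $b_D\ge0$ for each component $D$ of $C$, such that $\sum_p(t_p+e_p)+\sum_Db_D=m$.
\end{Cor}
\begin{proof}
Carry out the construction of Lemma \ref{lem:strata} at all singular points at once. The strata are irreducible once the colength of $\widetilde M$ on each component of $\widetilde C$ is fixed. Then use (F1) and Proposition \ref{prop:K}.
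\end{proof}

\section{The local Quot scheme and its equations}\label{s:local}

We now show that, up to smooth factors, one affine scheme contains all the singularities that occur for given $n$ and $r$.

\begin{Def}
Fix vector spaces $W,V_1,\dots,V_n$ of dimension $r$. Let $\cL_{n,r}$ be the scheme of linear maps $\alpha_{ij}:V_j\to V_i$, for $i\ne j$, and $\beta_j,\gamma_j:W\to V_j$, subject to
\[
\alpha_{ij}\alpha_{jl}=0,\qquad \alpha_{ij}\beta_j=\gamma_i\qquad(i\ne j,\ l\ne j).
\]
\end{Def}

Let $B_u\subset R_n^r$ be the space of row vectors of degree less than $u$. Let $\mathcal U_u$ be the open subscheme of the Quot scheme of $R_n^r$ on which $B_u\to Q$ is bijective.

\begin{Prop}\label{prop:chart}
For $u\ge2$ we have $\mathcal U_u\simeq\cL_{n,r}\times\mathbb A^{nr^2(u-2)}$. Every quotient supported at the origin is the stalk at the origin of a point of some $\mathcal U_u$.
\end{Prop}
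\begin{proof}
A family in $\mathcal U_u$ is determined by the matrices
\[
f_j=x_j^u\,\mathrm{Id}+\gamma_j+\sum_{l=1}^n\sum_{k=1}^{u-1}c_{jlk}x_l^k
\]
whose rows lie in the kernel. Given any such matrices, let $A_j$ act on $B_u$ as multiplication by $x_j$ followed by reduction modulo the rows of $f_j$. They come from a family if and only if $A_jA_i=0$ for all $i\neq j$. With $\alpha_{ij}=c_{i,j,u-1}$, this condition reads $x_jf_i=\alpha_{ij}f_j$. Put $\beta_j=c_{jj1}$ and compare coefficients:
\[
\gamma_i=\alpha_{ij}\beta_j,\qquad c_{ijk}=\alpha_{ij}c_{j,j,k+1}\ \ (k\le u-2),\qquad \alpha_{ij}c_{jlk}=0\ \ (l\ne j),\qquad\alpha_{ij}\gamma_j=0.
\]
The second equations eliminate variables, and the $c_{jjk}$ with $k\ge2$ are free. The remaining equations generate the ideal of $\cL_{n,r}$.

Let $Q$ be supported at the origin. Choose $u\ge2$ so that $B_u\to Q$ is onto, and let $N$ be the kernel. A non-zero element of $N$ is non-zero at infinitely many points of $X_n$. So we can choose successively distinct smooth points $z_i$ and quotients $R_n^r\to\kk(z_i)$ such that $N\to\bigoplus_i\kk(z_i)$ is bijective. Then $Q\oplus\bigoplus_i\kk(z_i)$ lies in $\mathcal U_u$.
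\end{proof}

By (F1), the scheme $\cL_{n,r}$ is therefore reduced if and only if $\Quot^m(R_n^r)$ is reduced for all $m$. Note that $\mathcal U_2$ has length $(n+1)r$.

\begin{Lem}\label{lem:mono}
If $\Quot^m(R_n^r)$ is not reduced, then neither are $\Quot^m(R_n^{r+1})$ and $\Quot^m(R_{n+1}^r)$.
\end{Lem}
\begin{proof}
By (F2), we may replace $\Quot^m(R_n^r)$ by the open subscheme $Y^r_{n,m}\subset Y_{n,m}$ of modules with at most $r$ generators. It is open in $Y_{n,m}^{r+1}$. Its preimage under the map that forgets $A_{n+1}$ is open in $Y^r_{n+1,m}$, and $Y^r_{n,m}$ is a retract of this preimage. A retract of a reduced scheme is reduced.
\end{proof}

\section{Embedded components}\label{s:emb}

We look for points of $\cL_{n,r}$ at which $\gamma=(\gamma_j)$ is nilpotent but not zero. Put $V=\bigoplus V_j$, and regard $\alpha$ as an endomorphism of $V$ with zero diagonal blocks. Let $\alpha_{j\bullet}$ be its $j$-th block row and $\alpha_{\bullet j}:V_j\to V/V_j$ its $j$-th block column. At a point with $\gamma=0$, set
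\[
N_j=\beta_j^{-1}(\im\alpha_{j\bullet}),\qquad D_j=V_j+\alpha(V_j),\qquad c_j=r-\rk(\alpha_{j\bullet},\beta_j)-\rk\alpha_{\bullet j}.
\]

\begin{Lem}\label{lem:limit}
If such a point lies in the closure of the locus $\{\gamma\ne0\}$, then there is a non-zero map $\bar\gamma:W\to V$ such that the induced map $N_j\to V/D_j$ has rank at most $c_j$ for every $j$.
\end{Lem}
\begin{proof}
Choose a $\kk[[\varpi]]$-point through it with $\gamma=\varpi^k\gamma'$, where $k\ge1$ and $\bar\gamma=\gamma'(0)\ne0$. In the matrix
\[
\begin{pmatrix}\varpi^k\,\mathrm{Id}&\alpha_{j\bullet}&\beta_j\\ \alpha_{\bullet j}&0&\gamma'\bmod V_j\end{pmatrix}
\]
the second block row is $\varpi^{-k}\alpha_{\bullet j}$ times the first. So the matrix has rank $r$. At $\varpi=0$ its rank is $r-c_j+\rk(N_j\to V/D_j)$.
\end{proof}

\begin{Prop}\label{prop:nonred}
The schemes $\cL_{5,2}$ and $\cL_{4,3}$ are not reduced.
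\end{Prop}
\begin{proof}
Let $B=\kk[a_1,a_2,b_1,b_2]/\langle a_1b_2,\ a_2b_1,\ a_1b_1-a_2b_2\rangle$, and let $\epsilon=a_1b_1$, which is non-zero in $B$. We construct a $B$-point of each scheme. In both cases we start with basis vectors
\[
w_1,w_2\in W,\quad \sigma_1,v_1\in V_1,\quad\sigma_2,v_2\in V_2,\quad v_3,v_3'\in V_3,\quad v_4\in V_4,
\]
and we put $\gamma(w_i)=\epsilon\sigma_i$ for $i=1,2$ and
\begin{align*}
\beta_1(w_2)&=v_1,&\alpha(v_1)&=\epsilon\sigma_2,\\
\beta_2(w_1)&=v_2,&\alpha(v_2)&=\epsilon\sigma_1,\\
\beta_3(w_1)&=v_3,\quad\beta_3(w_2)=\epsilon v_3'-v_3,&\alpha(v_3)&=\epsilon\sigma_1,\quad\alpha(v_3')=\sigma_1+\sigma_2,\\
\beta_4(w_i)&=b_iv_4,&\alpha(v_4)&=a_1\sigma_1+a_2\sigma_2 .
\end{align*}
For $\cL_{5,2}$, add basis vectors $\rho\in V_4$ and $v_5,v_5'\in V_5$, with
\[
\beta_5(w_i)=b_iv_5,\qquad\alpha(v_5)=a_1\sigma_1+a_2\sigma_2,\qquad\alpha(v_5')=\rho.
\]
For $\cL_{4,3}$, add instead $w_3\in W$, $\rho_1\in V_1$, $\rho_2\in V_2$, $v_3''\in V_3$ and $v_4',v_4''\in V_4$, with
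\[
\beta_3(w_3)=v_3'',\qquad\alpha(v_4')=\rho_1,\qquad\alpha(v_4'')=\rho_2.
\]
All values not listed are zero. The blocks of $\alpha$ take values in the span of the $\sigma$'s and $\rho$'s, which they kill. Also $\alpha\beta_j\equiv\gamma$ modulo $V_j$ for every $j$. So these are $B$-points. Let $x$ be the image of the origin of $\Spec B$. Since $\epsilon\ne0$, some entry of $\gamma$ is non-zero in the local ring at $x$.

At $x$ we have $c_1=c_2=c_3=0$ and $c_4=1$. Moreover,
\[
w_1\in N_1,\quad w_2\in N_2,\quad w_1+w_2\in N_3,\quad N_4=W,
\]
\[
D_1=V_1,\quad D_2=V_2,\quad D_3=V_3+\langle\sigma_1+\sigma_2\rangle.
\]
In the second example, $w_3\in N_1\cap N_2$ as well. Let $\bar\gamma$ satisfy the rank conditions of Lemma \ref{lem:limit}. Those for $j\le3$ force $\bar\gamma(w_1)=\lambda\sigma_1$ and $\bar\gamma(w_2)=\lambda\sigma_2$ for some $\lambda\in\kk$, and $\bar\gamma(w_3)=0$ in the second example. The vectors $\sigma_1,\sigma_2$ are independent modulo $D_4$, so the condition for $j=4$ forces $\lambda=0$. By the lemma, $\gamma$ vanishes at all closed points near $x$. Its entries are therefore nilpotent at $x$.
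\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(1)]
The inequality means that $n\ge5$ and $r\ge2$, or that $n\ge4$ and $r\ge3$. By Propositions \ref{prop:chart} and \ref{prop:nonred} and Lemma \ref{lem:mono}, $\Quot^{m_0}(R_n^r)$ has a non-reduced point for $m_0=12$ or $m_0=15$. Transport its stalk at the origin to $C$ and add smooth points. By (F1) this gives a non-reduced point of $\Quot^m(E)$. Corollary \ref{cor:semi} shows that it lies on an embedded component.
\end{proof}

\section{Reducedness in rank one and for three branches}\label{s:red}

In this section and the next, either the characteristic is zero or $r=1$. By Section \ref{s:local}, Theorem \ref{B}(2) follows once $\cL_{n,1}$, $\cL_{3,r}$ and $\cL_{4,2}$ are known to be reduced. We will use the theorem of De Concini and Strickland \cite{DS}: the equations of a variety of complexes, together with minors that impose compatible upper bounds on the ranks, generate a radical ideal.

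\subsection{Auxiliary spaces}
Given vector spaces $H_j$ and $H_j'$, let $\widehat\cL$ be the scheme of maps $h_j:H_j\to V_j$, $\tau_{ij}:V_j\to H_i'$, $\beta_j:W\to V_j$ and $g_i:W\to H'_i$ with
\[
\tau_{ij}h_j=0,\qquad\tau_{ij}\beta_j=g_i\qquad(i\ne j).
\]
Write $H'=\bigoplus H_i'$ and $g=(g_i)$, and let $\tau_j:V_j\to H'/H'_j$ have components $\tau_{ij}$. Each coordinate of $H'$ labels a row of $g$ and of the $\tau_j$. This gives a grading of $\kk[\widehat\cL]$ for each row.

\begin{Lem}\label{lem:aux}
Suppose that $\cL_{n,r}$ is not reduced. Then there are partitions $\nu_j$, with $s_j=\ell(\nu_j)\le r$, with the following property. For $\dim H_j=\dim H_j'=s_j$, the ring $\kk[\widehat\cL]$ contains a nilpotent $f\ne0$ that is $S_{\nu_j}H_j$-isotypic for every $j$ and is homogeneous of positive degree in every row.
\end{Lem}
\begin{proof}
First take $H_j=H'_j=\kk^r$, and substitute $\alpha_{ij}=h_i\tau_{ij}$ and $\gamma_i=h_ig_i$. By the fundamental theorems of invariant theory, the $\prod\GL(H_j)$-invariants of the ambient polynomial ring form the polynomial ring in $\alpha,\beta,\gamma$. The invariant part of the ideal is generated by the entries of
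\[
h_i(\tau_{ij}h_j)\tau_{jl},\qquad h_i(\tau_{ij}h_j)g_j,\qquad h_i(\tau_{ij}\beta_j-g_i).
\]
These generate the ideal of $\cL_{n,r}$. The group is linearly reductive, so $\kk[\cL_{n,r}]$ is the ring of invariants of $\kk[\widehat\cL]$.

The nilradical is stable under the larger group $\prod\GL(H_j)\times\GL(H_j')$. It contains a non-zero invariant of the diagonal, and hence a summand $\bigotimes_j S_{\nu_j}H_j\otimes S_{\nu_j}H_j'^*$. Let $f$ be a highest weight vector of this summand. It involves only $s_j$ columns of $h_j$ and $s_j$ coordinates of $H'_j$. So it lies in the ring of the smaller scheme, which is a retract.
\end{proof}

Fix such data from now on. We must show that $f=0$. Put $A=\kk[g]$. Then $\kk[\widehat\cL]$ is the tensor product over $A$ of the rings
\[
\mathcal C_j=A[h_j,\tau_j,\beta_j]/\langle\tau_{ij}h_j,\ \tau_{ij}\beta_j-g_i: i\neq j\rangle .
\]
The element $f$ lies in $F=\bigotimes_jF_j$, where $F_j$ is the $\nu_j$-isotypic part of $\mathcal C_j$.

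The fibers of $\Spec\mathcal C_j\to\Spec A$ are reduced. To see this, bring $g\bmod H_j'$ to the form $\operatorname{diag}(\mathrm{Id},0)$. The corresponding rows $\tau'$ of $\tau_j$ and columns $\beta'$ of $\beta_j$ range over the smooth variety $\tau'\beta'=\mathrm{Id}$. They split $V_j$ as $\im\beta'\oplus\ker\tau'$, and the remaining equations define a variety of complexes with middle term $\ker\tau'$.

It follows that $f$ vanishes in every fiber of the $A$-module $F$. Say that a module is \emph{detected by its fibers} if only zero vanishes in all its fibers at closed points. This holds for free modules, for modules killed by $g$ and for reduced algebras of finite type. It passes to direct sums and summands.

If $s_j=r$, then $F_j$ consists of multiples of $\det h_j$. So it is killed by $\tau_j$ and by the $g_i$ with $i\ne j$. If this happens for two indices, then $F$ is killed by $g$, and $f=0$.

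\begin{Prop}\label{prop:r1}
The scheme $\cL_{n,1}$ is reduced, in every characteristic.
\end{Prop}
\begin{proof}
We may assume that at most one $s_j$ equals $1$. If none does, then $A=\kk$. If $s_1=1$, then $A=\kk[g_1]$, the module $F_1$ is free, and $F_j=\kk[\tau_{1j},\beta_j]$ is free for $j\ne1$. So $F$ is free, and $f=0$.
\end{proof}

\subsection{Three branches}
Let $n=3$, in characteristic zero. The equations of $\widehat\cL$ can then be written as one matrix product. Put $\widetilde W=H_1\oplus H_2\oplus H_3\oplus W$ and $\sB=(h,\beta):\widetilde W\to V$, where $h=\bigoplus h_j$. Define $\sA:V\to H'$ by letting its block row $\sA_i$ be $0$ on $V_i$, $\tau_{i,i+1}$ on $V_{i+1}$ and $-\tau_{i,i+2}$ on $V_{i+2}$, with indices modulo $3$.

Let $P$ be the polynomial ring in $h$, $\beta$ and an arbitrary map $\sA$. After eliminating $g$ we have $\kk[\widehat\cL]=P/I$, where $I$ is generated by the entries of $\sA\sB$ and of the $\sA_j|_{V_j}$. Let $I_a\subset P$ be the ideal of $a\times a$ minors of $\sB$, with $I_0=P$.

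\begin{Prop}\label{prop:n3}
If $f\in I_a$ is $\nu$-isotypic and vanishes on $\mathbb V(I)$, then $f\in I+I_{a+1}$. Consequently, $\cL_{3,r}$ is reduced.
\end{Prop}
\begin{proof}
The second statement follows from the first by induction on $a$. Indeed, these ideals are stable under $\prod\GL(H_j)$, and $I_a=0$ for large $a$.

\smallskip\noindent\emph{Step 1: a sheaf on the Grassmannian.}
Let $\mathbb G=\Gr(a,V)$, with tautological sequence $0\to\cR\to V\to\cQ\to0$ and induced maps $\phi_j:V_j\to\cQ$. The sheaf of algebras
\[
\mathcal A=\kk[h]\otimes\Sym(W\otimes\cR^*)\otimes\Sym(\cQ\otimes H'^*)
\]
is the quotient of $P\otimes\cO_{\mathbb G}$ on which $\im\beta\subset\cR\subset\ker\sA$. Let $\psi_j:\cQ\to H_j'$ be induced by $\sA_j$. Put $k_j=r-s_j+1$ and
\[
\mathcal Z=\mathcal A/\langle\phi_jh_j,\ \psi_j\phi_j,\ \Lambda^{k_j}\phi_j:j=1,2,3\rangle.
\]
The variety $\mathbb G$ is the quotient of the space of surjective matrices $(\phi_1,\phi_2,\phi_3)$ by a free action of a general linear group. Hence $\mathcal Z$ is obtained by descent from the tensor product of three of the rings $\mathcal E$ of Appendix \ref{s:app}, tensored with $\Sym(W\otimes\cR^*)$. In particular it is reduced. Its points map to $\mathbb V(I)$, so $f$ is zero in $\mathcal Z$.

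The tensor product of the three minimal free resolutions gives a resolution $\mathcal F_\bullet$ of $\mathcal Z$ with $\mathcal F_0=\mathcal A$. By Lemma \ref{lem:tor}, $\mathcal F_i$ is a sum of bundles $S_\theta\cQ\otimes S_\lambda\cR^*$, where $\lambda$ is a partition and
\[
\delta_d(\theta)\le i+3\lfloor d^2/3\rfloor\quad\text{for all }d.
\]
Let $\mathcal D_k=\det\cR^*\otimes\Sym^k\cR^*$. If $H^p(\mathcal D_k\otimes\mathcal F_i)\ne0$ with $p\ge1$, then Lemma \ref{lem:bott} gives
\[
i-p\ge d^2+d-3\lfloor d^2/3\rfloor\ge2
\]
for some $d\ge1$. Therefore $\mathcal D_k\otimes\mathcal Z$ has no higher cohomology, and the sequence
\begin{equation}\label{eq:pres}
H^0(\mathcal D_k\otimes\mathcal F_1)\to H^0(\mathcal D_k\otimes\mathcal A)\to H^0(\mathcal D_k\otimes\mathcal Z)\to0
\end{equation}
is exact. We also note a consequence of the Borel--Weil theorem. The sections of a tensor product of Schur functors of $\cR^*$ and of $\cQ$ all come from the same tensor product formed with $V^*$ and $V$.

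\smallskip\noindent\emph{Step 2: relations.}
For a set $J$ of $a$ columns of $\sB$, let $\sB_J$ be their wedge product. Let $\mathfrak c_j\subset P$ be the ideal generated by the elements $\Omega(v\wedge\sB_J)$, with $v\in\Lambda^{k_j}V_j$ and $\Omega\in\Lambda^{a+k_j}V^*$. Put $\mathfrak I=I+I_{a+1}+\sum\mathfrak c_j$. We claim that if $\omega\in\Lambda^aV^*\otimes P$ maps to zero in $H^0(\mathcal D_0\otimes\mathcal Z)$, then $\omega(\sB_J)\in\mathfrak I$ for all $J$.

The map $\mathcal F_1\to\mathcal A$ factors through the tensor product of $\mathcal A$ with the bundle spanned by the equations of $\mathcal Z$. The summands of this bundle are $V_j\otimes H_j'^*$, $H_j\otimes\cQ^*$ and $\Lambda^{k_j}V_j\otimes\Lambda^{k_j}\cQ^*$. Up to a constant line, $\det\cR^*\otimes\Lambda^k\cQ^*$ is an exterior power of $\cQ$. So the sections of its product with $\mathcal A$ come from $\Lambda^{a+k}V^*\otimes P$. By \eqref{eq:pres}, $\omega$ is thus a $P$-linear combination of
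\begin{enumerate}
\item[(i)] multiples of the entries of $\sA_j|_{V_j}$;
\item[(ii)] contractions of elements of $\Lambda^{a+1}V^*$ with a column of $h$;
\item[(iii)] contractions of elements of $\Lambda^{a+k_j}V^*$ with some $v\in\Lambda^{k_j}V_j$;
\item[(iv)] an element $\omega_0$ that maps to zero in $H^0(\mathcal D_0\otimes\mathcal A)$.
\end{enumerate}
Evaluated at $\sB_J$, the first three lie in $I$, $I_{a+1}$ and $\mathfrak c_j$ respectively. For the last, let $b'$ be a matrix of $a$ new generic vectors of $V$. The polynomial $\omega_0(\Lambda^ab')$ vanishes whenever $\sA\cdot(b',\beta)=0$ and $\rk(b',\beta)\le a$. By \cite{DS} it lies in the ideal of these equations. Substituting the columns in $J$ for $b'$ gives $\omega_0(\sB_J)\in I+I_{a+1}$.

\smallskip\noindent\emph{Step 3: $f\in\mathfrak I$.}
Consider the Eagon--Northcott complex of $\sB:\widetilde W\to\cR$ over $\mathcal Z$,
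\begin{equation}\label{eq:EN}
\cdots\to\Lambda^{a+1}\widetilde W\otimes\mathcal D_1\otimes\mathcal Z\to\Lambda^a\widetilde W\otimes\mathcal D_0\otimes\mathcal Z\to\mathcal Z .
\end{equation}
We check that it is exact. Fix partitions $\mu_j$. Let $\mathbb Y\to\mathbb G$ parametrize subspaces $\mathcal S_j\subset\ker\phi_j$ of dimension $s_j$ and quotients $\mathcal S'_j$ of $\operatorname{coker}\phi_j$ of dimension $\ell(\mu_j)$. This variety is smooth, by the description of $\mathbb G$ in Step 1. Let $\mathbb T$ be the total space of $\bigoplus_j\Hom(H_j,\mathcal S_j)\oplus\Hom(W,\cR)$ over $\mathbb Y$. By \eqref{eq:E}, the $\mu$-isotypic part of $\mathcal Z$ for $\prod\GL(H_j')$ is a sum of copies of the direct image of $\bigotimes S_{\mu_j}\mathcal S_j'$ from $\mathbb T$, and the higher direct images vanish. So it is enough to prove exactness on $\mathbb T$.

There, consider the points $\xi\in\mathbb P(\cR^*)$ that vanish on a given set of the $\mathcal S_j$, of total dimension $s'$, and on no others. They form a family of dimension at most $a-1-s'$. For each of them, $\xi\sB=0$ imposes $\dim\widetilde W-s'$ independent conditions. Hence the locus where $\sB$ is not onto has codimension at least $\dim\widetilde W-a+1$. This gives exactness \cite[Theorem A2.10]{Eis}.

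By Step 1, the terms of \eqref{eq:EN} to the left of $\mathcal Z$ have no higher cohomology. So it remains exact on global sections. Write $f=\sum_J\omega_J(\sB_J)$ with $\omega_J\in\Lambda^aV^*\otimes P$. Since $f$ is zero in $\mathcal Z$, the section $(\omega_J)$ is a boundary. By Step 1, it is the boundary of the image of an element of $\Lambda^{a+1}\widetilde W\otimes V^*\otimes\Lambda^aV^*\otimes P$. Subtracting the boundary of this element changes $f$ by an element of $I_{a+1}$. After that, each $\omega_J$ maps to zero in $H^0(\mathcal D_0\otimes\mathcal Z)$, and Step 2 gives $f\in\mathfrak I$.

\smallskip\noindent\emph{Step 4: the $\nu$-isotypic part of $\mathfrak c_j$ lies in $I_{a+1}$.}
Let $\mathbf h\in\Lambda^{s_j}V_j\otimes P$ be the wedge product of the columns of $h_j$. Consider the Capelli operator $\sum_L\mathbf h_L\det(\partial/\partial h_j)_L$, where $L$ runs over the sets of $s_j$ rows. On the $\nu_j$-isotypic part it acts as the scalar $\prod_i(\nu_{j,i}+s_j-i)$ \cite{HU}. This scalar is non-zero because $\ell(\nu_j)=s_j$. So it suffices to show that the operator maps $\mathfrak c_j$ into $I_{a+1}$.

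Apply it to a multiple of $\Omega(v\wedge\sB_J)$. By the Leibniz rule, the result is a $P$-linear combination of terms
\[
\Omega\bigl(v\wedge(\eta\lrcorner\mathbf h)\wedge\sB_{J'}\bigr),\qquad\eta\in\Lambda^{s_j-i}V_j^*,\quad|J'|=a-i,
\]
where $i$ is the number of columns of $\sB_J$ that are differentiated. We have $v\wedge\mathbf h=0$, since $k_j+s_j>r$. Contracting this identity with $\eta$ expresses $v\wedge(\eta\lrcorner\mathbf h)$ through wedge products containing at least $i+1$ columns of $h_j$. So every term lies in $I_{a+1}$.

Projecting the relation $f\in\mathfrak I$ to the $\nu$-isotypic part finishes the proof.
\end{proof}

\section{Four branches in rank two}\label{s:42}

It remains to treat $(n,r)=(4,2)$, in characteristic zero. We keep the notation $A$, $F_j$, $F$ and $f$. Brackets denote $2\times2$ determinants. In this section $g_i$ denotes a single row of $g$, unless we say otherwise.

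For a set $J$ of rows, let $M^J=A[y,z]/\langle g_i-y_iz:i\in J\rangle$, where the $y_i$ are scalars and $z$ is a row vector. Grading by $\deg z-\deg y$ gives $M^J=\bigoplus_pM_p^J$. The ideals of $2\times2$ minors of generic matrices are prime, which gives the following presentations, with $i,k\in J$ and $p>0$:
\begin{itemize}
\item $M_p^J$ is the part of degree $p$ in $z$ of $A[z]/\langle[g_i,z]\rangle$;
\item $M_{-p}^J$ is the part of degree $p$ in $y$ of $A[y]/\langle g_iy_k-g_ky_i\rangle$;
\item $M_0^J=A/\langle[g_i,g_k]\rangle$.
\end{itemize}

\begin{Lem}\label{lem:s1}
If $s_j=1$, then $F_j$ is a direct sum of modules $M_p^J$, where $J$ is the set of rows outside $H_j'$.
\end{Lem}
\begin{proof}
In positive degree in the vector $h_j$, the equation $\tau_jh_j=0$ amounts to the substitution $\tau_j=yh_j^\perp$, by the first presentation above. Then $g_i=y_iz$ with $z=h_j^\perp\beta_j$. The two entries of $z$ form a regular sequence in $\kk[h_j,\beta_j]$. So this ring is free over $\kk[z]$, with a homogeneous basis.
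\end{proof}

If $s_j=0$, then $F_j=\kk[\tau,\beta]$ with $g=\tau\beta$. We call this module a \emph{product factor}.

\begin{Lem}\label{lem:small}
If $\sum s_j\le2$, then $f=0$.
\end{Lem}
\begin{proof}
If $\sum s_j\le1$, then $g$ has at most one row and all the $F_j$ are free. Otherwise $g$ is a $2\times2$ matrix. Up to order, there are two cases. If $(s_j)=(2,0,0,0)$, then $F_1$ is free, and we let $\mathcal X$ be the fiber product over $\Spec A$ of the three product factors. If $(s_j)=(1,1,0,0)$, we let $\mathcal X$ be the fiber product of $\Spec M^{\{1\}}$, $\Spec M^{\{2\}}$ and the two product factors. In both cases $F$ is a sum of summands of $\kk[\mathcal X]$, so it suffices to show that $\mathcal X$ is reduced.

Each factor is an affine space. The fiber dimension of a product factor jumps only at $g=0$, and that of $M^{\{i\}}$ only on $g_i=0$. In each case it jumps by one, along a single component of the fiber. Hence $\mathcal X$ is a complete intersection. It is smooth where $g$ is invertible, and this locus meets all components except, in the second case, one lying over $g=0$.

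At a general point of that component, the differentials of the four factors have hyperplanes as images. These are defined by rank one tensors $e_1\otimes u_1$, $e_2\otimes u_2$, $e\otimes u_3$ and $e'\otimes u_4$, where $e_1,e_2$ is the standard basis and the other vectors are general. The four tensors are independent, so $\mathcal X$ is smooth there too. A generically smooth complete intersection is reduced.
\end{proof}

Now let $\sum s_j\ge3$. We reduce to $f\in\cM$ or $f\in\cM\otimes_A\kk[\tau,\beta]$, where $\cM=\bigotimes_jM^{J_j}_{p_j}$ is killed by the $2\times2$ minors of $g$ and one of the following holds.
\begin{enumerate}
\item[(a)] Every $J_j$ contains all the rows.
\item[(b)] The rows and the factors of $\cM$ are indexed by the same set, of size $3$ or $4$, and $J_j$ omits only the row $j$. A product factor occurs only when there are three rows. The element $f$ has positive degree in every row.
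\end{enumerate}

If all $s_j\le1$, then Lemma \ref{lem:s1} gives (b). If two of the $s_j$ equal $2$, we already know that $f=0$. So let $s_1=2$, let the other $s_j$ be at most $1$, and let $s_l=1$. Then $F_1$ is free over the polynomial ring of the $2\times2$ block $g_1$, and it kills the other rows of $g$. We set those rows to zero and replace $A$ by this smaller ring.

A factor with $s_j=1$ becomes a sum of modules $M_p^J$ as in (a) and of modules killed by $g$. A factor with $s_j=0$ acquires the equations $\tau''\beta_j=0$, where $\tau''$ consists of the rows of $\tau_j$ outside $H_1'$. These equations are the transposes of those of $\mathcal C_j$. So its part of positive degree in $\tau''$ is also a sum of modules $M_p^J$ and of modules killed by $g$, by Lemma \ref{lem:s1} and the remark before Proposition \ref{prop:r1}. Its part of degree zero is a product factor.

At most two indices have $s_j=0$. If there are two, then the positive degree of $f$ in the row $H'_l$ comes from one of them. Thus at most one product factor occurs in each relevant summand. Summands killed by $g$ are detected by their fibers, and the others are as in (a).

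To study $\cM$ we write $g=cw$, with $c$ a column and $w$ a row. Introduce $z_j$ for $p_j>0$ and $y_j$ for $p_j<0$. Let $\cN$ be the quotient of $\kk[c,w,z_j,y_j]$ by
\[
c_i[w,z_j]\ \ (i\in J_j),\qquad c_i[z_j,z_l]\ \ (i\in J_j\cap J_l),\qquad c_iy_{jk}-c_ky_{ji}\ \ (i,k\in J_j).
\]
Let $\cN_d$ be its part of degree $d$ in $w$ and of degree $|p_j|$ in each $z_j$ and $y_j$. It is a graded $\kk[c]$-module. For $d\ge1$ the second relations follow from the first, and $\cN_d$ is the part of $\cM\otimes_A\kk[c,w]$ of degree $d$ in $w$. For all $d$, the part of $\cM$ of degree $d$ in $g$ is the part of $\cN_d$ of degree $d$ in $c$.

\begin{Lem}\label{lem:N}
For $d\ge1$, the module $\cN_d$ has a linear free resolution, and only zero in it vanishes at all points of $\Spec\cN$ with $w\ne0$. The second statement also holds for $d=0$ in case (a). In case (b) with three rows, it holds for $d=0$ and elements of positive degree in every row.
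\end{Lem}
\begin{proof}
Put $\mm_j=\langle c_i:i\in J_j\rangle$. We have $\cN_d=\mathcal P_d\otimes\Gamma$, where $\mathcal P_d$ involves $w$ and the $z_j$, and
\[
\Gamma=\bigotimes_{p_j<0}\mm_j^{|p_j|}
\]
with each factor generated in degree $0$. Each factor has regularity $0$. On projective space it is an ideal sheaf that is trivial outside at most one point, and these points are distinct. Caviglia's theorem \cite{Cav} states that $\operatorname{reg}(M\otimes N)\le\operatorname{reg}M+\operatorname{reg}N$ when $\dim\Tor_1(M,N)\le1$. Hence $\Gamma$ has regularity $0$. Its sheaf is torsion-free, so the torsion of $\Gamma$ lies in degree $0$. Therefore $\Gamma$ is detected by its fibers, and in positive degree by its general fibers.

Let $d\ge1$. Let $X$ be the space of generators of $\mathcal P_d$, and let $X_j\subset X$ consist of the multiples of $[w,z_j]$. Then $\mathcal P_d=X\otimes\kk[c]/\sum\mm_jX_j$. In case (a) this is a sum of copies of $\kk[c]$ and $\kk$. In case (b), choose a complement $\overline X_j$ to $X_j\cap\sum_{l\ne j}X_l$ in $X_j$, and let $X''$ be the sum of these intersections. Then
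\[
\sum_{l\ne i}X_l=X''\oplus\bigoplus_{l\neq i}\overline X_l\quad\text{for every row }i,
\]
and $\sum_lX_l=X''\oplus\bigoplus_l\overline X_l$. So $\mathcal P_d$ is a sum of copies of $\kk[c]$, of $\kk$, and of $\kk[c]/\mm_j=\kk[c_j]$.

The module $\Gamma/\mm_j\Gamma$ has a linear presentation over $\kk[c_j]$, so it is a sum of copies of $\kk[c_j]$ and $\kk$. Hence $\cN_d$ has regularity $0$ and is detected by its fibers. The fiber at $c$ is a graded piece of the ring of a product of a linear space and a variety of matrices of rank at most one. Points with $w\ne0$ are dense in this product, which proves both statements.

Let $d=0$. In case (a), or if at most one $p_j$ is positive, $\mathcal P_0$ is a sum of copies of $\kk[c]$ and $\kk$, and the same argument applies. Otherwise we are in case (b) with three rows. If $p_j,p_l>0$, then no variable $y$ has positive degree in the third row $i$. So every monomial under consideration is divisible by $c_i$, and the bracket $[z_j,z_l]$ vanishes in these degrees. Thus, in these degrees, $\cN_0$ agrees with $\Gamma\otimes\kk[z]/\langle\text{all brackets}\rangle$ and has positive degree in $c$. It is therefore detected at general $c$.
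\end{proof}

\begin{Prop}\label{prop:42}
The scheme $\cL_{4,2}$ is reduced.
\end{Prop}
\begin{proof}
By Lemma \ref{lem:small} we may assume (a) or (b). Lemma \ref{lem:N} shows that $\cM$ is detected by its fibers, since its part of degree $0$ is the fiber at the origin. So let $f\in\cM\otimes_A\kk[\tau,\beta]$. It vanishes in the fiber at every point $(\tau,\beta)$. Put $D=\det\beta$.

We first show that $D$ divides $f$. Modulo $D$ we may substitute $\beta=vw$, with $v\in\kk^2$, and then $c=\tau v$. In degree $0$ in $\beta$, the quotient is the fiber of $\cM$ at the origin tensored with $\kk[\tau]$. It is detected by the points with $\beta=0$. In degree $d\ge1$, it is the part of $\cN_d\otimes_{\kk[c]}\kk[\tau,v]$ of degree $d$ in $v$.

Where $v\ne0$, the map $(\tau,v)\mapsto c$ is locally a projection. So the linear resolution of $\cN_d$ pulls back to a resolution on the projective line of $v$, whose $i$-th term is a sum of copies of $\cO(-i)\otimes\kk[\tau]$. Since $H^1(\cO(d-2))=0$, the part of degree $d$ injects into the sections of the corresponding sheaf. By Lemma \ref{lem:N}, these sections are detected at points. Hence $f=Df'$, and $f'$ vanishes in the fibers where $D\neq0$. We may choose $f'$ with the same row degrees as $f$.

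Next substitute $\tau=c\xi$ and $w=\xi\beta$, with $\xi$ a row vector. This gives a map
\[
\cM\otimes_A\kk[\tau,\beta]\longrightarrow\cN\otimes_{\kk[w]}\kk[\xi,\beta].
\]
Write $\tau^i$ for the $i$-th row of $\tau$. The kernel is generated by multiples of the $2\times2$ minors of $\tau$, of $\tau^i[z_j,z_l]$ for $i\in J_j\cap J_l$, and of $\tau^iy_{jk}-\tau^ky_{ji}$ for $i,k\in J_j$. All of these are killed by $D$, because $D\tau=g\operatorname{adj}\beta$ and the same expressions in $g$ vanish in $\cM$.

The ring $\kk[\xi,\beta]$ is free over $\kk[w]$. Its fiber over any $w\ne0$ is smooth and irreducible, and $D$ is not identically zero on it. So the coefficients of the image of $f'$, in a basis over $\kk[w]$, vanish at all points of $\Spec\cN$ with $w\ne0$. They are zero by Lemma \ref{lem:N}. Thus $f'$ lies in the kernel, and $f=Df'=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B}(2) and \ref{C}]
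The inequality $(n-3)(r-1)\le1$ holds exactly when $r=1$, or $n\le3$, or $(n,r)=(4,2)$. In these cases $\cL_{n,r}$ is reduced by Propositions \ref{prop:r1}, \ref{prop:n3} and \ref{prop:42}, with Lemma \ref{lem:mono} for $n=2$. Proposition \ref{prop:chart} and (F1) give Theorem \ref{B}(2). By (F2), $Y_{n,m}$ is reduced if and only if $\Quot^m(R_n^m)$ is reduced. So Theorem \ref{C} follows from Theorem \ref{B}.
\end{proof}

\section{Future questions}\label{s:q}

The arguments for $\cL_{3,r}$ and $\cL_{4,2}$ use complete reducibility, and the first also uses Bott's theorem.

\begin{Ques}
Does Theorem \ref{B}(2) hold in positive characteristic for $r\ge2$?
\end{Ques}

We have not tried to optimize the bound $m\ge15$.

\begin{Ques}
For given $n$ and $r$, what is the smallest length at which an embedded component appears?
\end{Ques}

Finally, our results concern locally free sheaves.

\begin{Ques}
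What replaces the admissible cone when $E$ is an arbitrary torsion-free sheaf?
\end{Ques}

\appendix
\section{Some cohomology on Grassmannians}\label{s:app}

Here the characteristic is zero. We recall Bott's theorem \cite[Corollary 4.1.9]{Wey}. To compute the cohomology of $S_\theta\cQ\otimes S_\rho\cR$, apply to the sequence $(\theta;\rho)$ the exchanges $(x,y)\mapsto(y-1,x+1)$ of adjacent entries with $y\ge x+2$. If a non-increasing sequence is reached after $p$ exchanges, it is the highest weight of $H^p$, and the other groups vanish. Otherwise all the groups vanish.

For a dominant weight $\theta$, let $\delta_d(\theta)$ be minus the sum of its last $d$ entries. This is the maximum of a linear function over the weights of the representation. Hence $\delta_d$ is subadditive under tensor products.

\begin{Lem}\label{lem:bott}
Let $\lambda$ be a partition with $\ell(\lambda)=\rk\cR$. If $H^p(S_\theta\cQ\otimes S_\lambda\cR^*)\ne0$ with $p\ge1$, then $\delta_d(\theta)\ge p+d^2+d$ for some $d\ge1$.
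\end{Lem}
\begin{proof}
Let $d$ be the number of entries of $\theta$ that move. They are the last $d$ entries, and all of them pass the first entry of the $\cR$-part. That entry ends with a value at most $-1-d$. So each moving entry ends with a value at most $-1-d$, after being raised by one at each of its exchanges. Summing over the moving entries gives the inequality.
\end{proof}

Let $h:H\to U$, $\phi:U\to Q$ and $\psi:Q\to H'$ be generic matrices, with $s=\dim H\le u=\dim U$. Put
\[
\mathcal E=\kk[h,\phi,\psi]/\langle\phi h,\ \psi\phi,\ \Lambda^{u-s+1}\phi\rangle.
\]
By \cite{DS}, this ring is reduced and
\[
\mathcal E=\bigoplus S_\lambda H\otimes U_{[\kappa,\lambda]}\otimes Q_{[\mu,\kappa]}\otimes S_\mu H'^* .
\]
The sum is over the partitions with $\ell(\lambda)\le s$, $\ell(\kappa)\le u-s$ and $\ell(\mu)+\ell(\kappa)\le\dim Q$. Here $U_{[\kappa,\lambda]}$ is the Cartan product of $S_\kappa U$ and $S_\lambda U^*$, and similarly for $Q$.

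Let $\mathbb X$ be the product of the Grassmannians of subspaces $\mathcal S\subset U$ of dimension $s$ and of quotients $\mathcal S'=Q/\cK$ of dimension $\ell(\mu)$. Comparing with the Cauchy formula and the Borel--Weil theorem, the multiplicity module of $S_\lambda H\otimes S_\mu H'^*$ is
\begin{equation}\label{eq:E}
\mathcal E_{\lambda\mu}=H^0\bigl(\mathbb X,\ S_\lambda\mathcal S^*\otimes S_\mu\mathcal S'\otimes\Sym(U/\mathcal S\otimes\cK^*)\bigr),
\end{equation}
and the higher cohomology of this bundle vanishes.

\begin{Lem}\label{lem:tor}
Every highest weight $\theta$ of $\GL(Q)$ in $\Tor_i^{\kk[\phi]}(\mathcal E,\kk)$ satisfies $\delta_d(\theta)\le i+d^2/3$ for all $d$.
\end{Lem}
\begin{proof}
Let $\xi$ be the kernel of $U\otimes Q^*\to U/\mathcal S\otimes\cK^*$. It is an extension of $\mathcal S\otimes\cK^*$ by $U\otimes\mathcal S'^*$. By \cite[Theorem 5.1.2]{Wey},
\[
\Tor_i(\mathcal E_{\lambda\mu},\kk)=\bigoplus_pH^p(\mathbb X,\ S_\lambda\mathcal S^*\otimes S_\mu\mathcal S'\otimes\Lambda^{i+p}\xi).
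\]
By the Cauchy formula, $\theta$ therefore occurs in the second factor of a non-zero product
\[
H^{p_1}(S_\lambda\mathcal S^*\otimes S_\zeta\mathcal S)\otimes H^{p_2}(S_\mu\mathcal S'\otimes S_\eta\mathcal S'^*\otimes S_{\zeta'}\cK^*),\qquad|\zeta|+|\eta|=i+p_1+p_2,
\]
where $\zeta'$ is the conjugate partition. Let $\zeta^{(y)}$ be the number of boxes in the first $y$ columns of $\zeta$.

The first factor comes from a sequence $(0^{u-s};\rho)$ with $\rho\le\zeta$ entrywise. Each entry of $\rho$ passes all the zeros or none of them. If $d_1$ entries move, then $p_1=d_1(u-s)$, and $\zeta$ contains a rectangle with $d_1$ rows and $u-s+d_1$ columns. Hence, for every $y$,
\begin{equation}\label{eq:first}
|\zeta|\ge\zeta^{(y)}+d_1(u-s+d_1-y)\ge\zeta^{(y)}+p_1-y^2/4 .
\end{equation}

In the second factor, $\theta$ is obtained by Bott's algorithm from a sequence $(\chi;\dots,-\zeta'_2,-\zeta'_1)$. The negative entries of $\chi$ have total absolute value at most $|\eta|$. Suppose that $\chi_k$ makes $\iota_k$ exchanges, so that $\sum\iota_k=p_2$. An entry that moves ends with a value at most $0$, and therefore $\iota_k\le\max\{-\chi_k,0\}$.

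Let $x$ of the last $d$ entries of $\theta$ come from $\chi$, and let $y=d-x$ come from $\zeta'$. The former contribute to $\delta_d(\theta)$ at most
\[
\sum_k\bigl(\max\{-\chi_k,0\}-\iota_k\bigr)\le|\eta|-p_2.
\]
Each of the latter has been passed at most $x$ times, so together they contribute at most $\zeta^{(y)}+xy$. With \eqref{eq:first} we get
\[
\delta_d(\theta)\le|\eta|-p_2+|\zeta|-p_1+\frac{y^2}4+xy=i+y\Bigl(d-\frac{3y}4\Bigr)\le i+\frac{d^2}3 .\qedhere
\]
\end{proof}

\begin{thebibliography}{AIK77}
\bibitem[AIK77]{AIK} A. Altman, A. Iarrobino and S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in Real and complex singularities (Oslo, 1976), 1977, 1--12.
\bibitem[BGS81]{BGS} J. Brian\c con, M. Granger and J.-P. Speder, \emph{Sur le sch\'ema de Hilbert d'une courbe plane}, Ann. Sci. \'Ec. Norm. Sup\'er. 14 (1981), 1--25.
\bibitem[Cav07]{Cav} G. Caviglia, \emph{Bounds on the Castelnuovo--Mumford regularity of tensor products}, Proc. Amer. Math. Soc. 135 (2007), 1949--1957.
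\bibitem[DS81]{DS} C. De Concini and E. Strickland, \emph{On the variety of complexes}, Adv. Math. 41 (1981), 57--77.
\bibitem[Eis95]{Eis} D. Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Springer, 1995.
\bibitem[HJ23]{HJ} Y. Huang and R. Jiang, \emph{Motivic Coh and Quot zeta functions of singular curves}, arXiv:2312.12528.
\bibitem[HU91]{HU} R. Howe and T. Umeda, \emph{The Capelli identity, the double commutant theorem, and multiplicity-free actions}, Math. Ann. 290 (1991), 565--619.
\bibitem[Hua21]{Hua} Y. Huang, \emph{Mutually annihilating matrices, and a Cohen--Lenstra series for the nodal singularity}, arXiv:2110.15566.
\bibitem[J\v S21]{JS} J. Jelisiejew and K. \v Sivic, \emph{Components and singularities of Quot schemes and varieties of commuting matrices}, arXiv:2106.13137.
\bibitem[KL18]{KL} R. Kinser and A. C. L\H{o}rincz, \emph{Representation varieties of algebras with nodes}, arXiv:1810.10997.
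\bibitem[LW18]{LW} A. C. L\H{o}rincz and J. Weyman, \emph{Free resolutions of orbit closures of Dynkin quivers}, arXiv:1801.00193.
\bibitem[Ran05]{Ran} Z. Ran, \emph{A note on Hilbert schemes of nodal curves}, J. Algebra 292 (2005), 429--446.
\bibitem[RS25]{RS} \'A. D. R\'ios Ortiz and J. Sendra Arranz, \emph{Hilbert schemes of points on fold-like curves and their combinatorics}, arXiv:2511.03454.
\bibitem[Str82]{Str} E. Strickland, \emph{On the conormal bundle of the determinantal variety}, J. Algebra 75 (1982), 523--537.
\bibitem[Sut15]{Sut} K. Sutar, \emph{Orbit closures of representations of source-sink Dynkin quivers}, Int. Math. Res. Not. (2015).
\bibitem[Wey03]{Wey} J. Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge University Press, 2003.
\end{thebibliography}

\end{document}
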